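# Explaining quantum machine learning at the cost of a prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical neural network can be explained at roughly the cost of evaluating it once. For quantum learning models, the known explanation methods either pay polynomially for the number of features or give up the optimal scaling in the precision. We show that neither sacrifice is needed. For any parametrized quantum circuit with $d$ features, including circuits with data re-uploading, we estimate all $d$ Shapley values to error $\varepsilon$ with $O(\varepsilon^{-1}\log(1/\varepsilon)\log\log(1/\varepsilon))$ coherent calls to the model. The count does not depend on $d$ and is within logarithmic factors of the cost of one prediction. The explanation is exactly conservative and needs no root point. For inverse-polynomial $\varepsilon$, a lower bound shows that the algorithm is optimal up to the factor $\log\log(1/\varepsilon)$. We also prove that the recently proposed Taylor-$\infty$ explanation needs $\Omega(d/\varepsilon)$ calls, and that quantum layerwise relevance propagation needs exponentially many.

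## I. Introduction

Learning models increasingly inform decisions that people must be able to question. Explainable artificial intelligence supplies tools for this purpose, among them heat-maps that divide a prediction among the features of the input. Such tools are practical because they are cheap. Layerwise relevance propagation [1], for instance, scores all features in one backward pass through stored activations.

*Quantum machine learning* (QML) has no direct counterpart of this backward pass. The intermediate states of a *parametrized quantum circuit* (PQC) cannot be copied, and reading them disturbs the computation [2]. One might therefore expect a heat-map with $d$ entries to cost far more than the prediction it explains.

Gil-Fuster et al. [3] laid out a program for *explainable QML* and proposed two methods tailored to PQCs. The first, Taylor-$\infty$, assumes that each feature is encoded once, requires a root point, and drops all mixed derivatives. Its scores need not add up to the prediction. The second, *quantum layerwise relevance propagation* (QLRP), requires exponential classical memory. The authors ask for methods that are efficient in quantum time and classical space, and for extensions to data re-uploading.

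In this work we answer these questions, and we determine the cost of the answer almost exactly. The benchmark is a single prediction, which takes $\Theta(1/\varepsilon)$ coherent calls to the circuit at precision $\varepsilon$ [4]. We make two contributions:

- We give an algorithm that returns all $d$ Shapley values of an arbitrary PQC with $\widetilde O(1/\varepsilon)$ calls, independently of $d$. The best bound available from earlier work is $\widetilde O(\min\{\sqrt d/\varepsilon,1/\varepsilon^2\})$.
- We prove lower bounds. They show that our algorithm is nearly optimal, and that the gradient, Taylor-$\infty$ and QLRP are all more expensive.

**Table I.** Calls to the model needed to estimate every score to root-mean-square error $\varepsilon$.

| Explanation | Calls | Source |
|---|---|---|
| Gradient, Taylor-1 | $\Omega(\min\{\sqrt d/\varepsilon,1/\varepsilon^2\})$ | Theorem 3 |
| Taylor-$\infty$ | $\Omega(d/\varepsilon)$ | Theorem 3 |
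| QLRP | $\Omega((2/\sqrt3)^d/\varepsilon)$ | Theorem 3 |
| Shapley values, one at a time | $\widetilde O(d/\varepsilon)$ | Ref. [5] |
| Shapley values, by mean estimation | $\widetilde O(\min\{\sqrt d/\varepsilon,1/\varepsilon^2\})$ | Section II C |
| **Shapley values, this work** | $O(\varepsilon^{-1}\log(1/\varepsilon)\log\log(1/\varepsilon))$ | Theorem 1 |
| Shapley values, any algorithm | $\Omega(\varepsilon^{-1}\log\min\{d,1/\varepsilon\})$ | Theorem 2 |

## II. Preliminaries

We first fix the model and the measure of cost, then recall the explanations under study and earlier work on them.

### A. Quantum models and queries

A PQC $W(x)$ defines the function
$$f(x)=\langle0|W(x)^\dagger ZW(x)|0\rangle\in[-1,1],\qquad x\in\mathbb R^d,$$
where $Z$ is the Pauli operator on an output qubit. Features may be uploaded any number of times [6].

Fix an input $x$ and a baseline $\tilde x$. For $S\subseteq[d]$, let $x_S$ agree with $x$ on $S$ and with $\tilde x$ elsewhere. Letting the $i$th qubit of a control register choose between the angles $x_i$ and $\tilde x_i$ implements
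$$U=\sum_{S\subseteq[d]}|S\rangle\!\langle S|\otimes W_S,\qquad W_S=W(x_S),$$
with constant overhead per encoding gate. A *query* is one use of $U$ or $U^\dagger$, possibly controlled.

Our algorithm works for every unitary of this form. It explains the *game*
$$v(S)=\langle0|W_S^\dagger ZW_S|0\rangle\in[-1,1].$$
Random baselines are included, since their randomness can be held in ancillas.

### B. Post-hoc local attribution

Write $\mathbf 1=(1,\dots,1)$. The *multilinear extension* of the game is
$$F(q)=\sum_S v(S)\prod_{i\in S}q_i\prod_{i\notin S}(1-q_i),\qquad q\in[0,1]^d.$$
It is the mean output when each feature $i$ is kept independently with probability $q_i$. On $[0,1]^d$ we have $|F|\le1$, $|\partial_iF|\le2$ and $|\partial_i\partial_lF|\le4$.

By Owen's formula [7], the vector of Shapley values [8] is
$$\phi=\int_0^1\nabla F(p\mathbf 1)\,\mathrm dp.\tag{1}$$
It follows that $|\phi_i|\le2$ and that $\phi$ is exactly *conservative*:
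$$\sum_i\phi_i=v([d])-v(\emptyset).\tag{2}$$

The Taylor-1 scores are $(x_i-\tilde x_i)\partial_if(\tilde x)$. The Taylor-$\infty$ scores of Ref. [3] are
$$T_i=\sin(x_i-\tilde x_i)\,\partial_if(\tilde x)+(1-\cos(x_i-\tilde x_i))\,\partial_i^2f(\tilde x).$$
QLRP writes $f(x)=\sum_{k,l}\rho_{kl}(x)\mathcal M_{lk}$ in terms of the encoded state $\rho(x)$ and the trained observable $\mathcal M$. It applies Taylor-$\infty$ to each entry $\rho_{kl}$ around its own root point and sums the results with weights $\mathcal M_{lk}$.

### C. Related work

Shapley values were applied to QML in Refs. [9, 10]. Burge, Barbeau and Garcia-Alfaro [5] estimate one Shapley value with $O(1/\varepsilon)$ queries, and Ref. [11] uses their algorithm to explain graph neural networks.

Classical estimators reuse each sample for all features [12]. As an example, draw $p$ from the arcsine law, keep each feature with probability $p$, and obtain one shot $o=\pm1$. Then
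$$X_i=\pi\,o\,\frac{1_{i\in S}-p}{\sqrt{p(1-p)}}$$
has mean $\phi_i$ and second moment $\pi^2$, so $O(1/\varepsilon^2)$ shots give error $\varepsilon$ per feature. Quantum multivariate mean estimation [13], applied to $X$, takes $\widetilde O(\sqrt d/\varepsilon)$ queries for error $\varepsilon$ per feature and $\widetilde O(d/\varepsilon)$ for Euclidean error $\varepsilon$. The factor $\sqrt d$ is unavoidable for $d$ general expectation values at high precision [14], so an improvement has to use the structure of Eq. (1).

Our readout is Jordan's gradient algorithm [15]. Gilyén, Arunachalam and Wiebe [16] combined it with high-order finite differences to reach $\widetilde O(\sqrt d/\varepsilon)$ queries for smooth functions. Zhang and Shao [17] reach $\widetilde O(1/\varepsilon)$ given oracles for an analytic function at complex arguments, which a PQC does not supply. Jiang et al. [18] estimate the mean marginal gains of a submodular function simultaneously, as a step in maximizing it.

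We isolate the linear part of a function by a signed average over noise levels. This idea comes from Pisier's bound on the Rademacher projection [19]. Our weights are those of Riesz's interpolation formula [20], known in QML as a general parameter-shift rule [21]. Our lower bounds use Ambainis's adversary argument [22].

## III. A conservative and efficient explanation

We first show that Shapley values restore exactly what Taylor-$\infty$ leaves out, and then explain how to obtain them all at once. Full proofs are in Appendices A and B.

### A. Completing Taylor-$\infty$ and QLRP

Suppose that each feature is encoded once. In the variable $x_i$, the model is then a linear combination of $1$, $\cos x_i$ and $\sin x_i$. Substituting this form into the definition of $T_i$ gives
$$T_i=v(\{i\})-v(\emptyset).\tag{3}$$
Write $F(q)=\sum_A\Delta_A\prod_{i\in A}q_i$. Then $T_i=\Delta_{\{i\}}$, and the remainder that Taylor-$\infty$ discards is $\sum_{|A|\ge2}\Delta_A$. Equation (1) becomes
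$$\phi_i=T_i+\sum_{A\ni i,\ |A|\ge2}\frac{\Delta_A}{|A|}.$$
Thus each discarded term is shared equally among the features it involves.

The remainder can be the entire prediction. For $f(x)=\cos x_1\cos x_2$ at $x=0$, with the root point $\tilde x=(\pi/2,\pi/2)$, we have $T=(0,0)$ but $\phi=(1/2,1/2)$.

Shapley values are linear in the game. The same vector $\phi$ therefore results from QLRP if the Taylor-$\infty$ scores of each $\rho_{kl}$ are replaced by its Shapley values at a common baseline.

No root point is needed, because Eq. (2) holds for every baseline. One can also make the scores sum to $f(x)$ itself. For the encoding $\bigotimes_iR_X(x_i)$, a uniformly random baseline in $\{0,\pi\}^d$ gives the maximally mixed state, so $v(\emptyset)=0$ for any traceless $\mathcal M$.

### B. Reading out all scores at once

We build a *relevance function* $H(z)$ on $[-1,1]^d$ whose gradient is close to $\phi$ in mean square. Imprinting $H$ as a phase then stores each $\phi_i$ as a frequency in its own register.

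The values of $H$ must be accessible to the circuit. We therefore form $H$ from values of $F$ at points $p\mathbf 1+htz$, which amounts to shifting the probability of keeping feature $i$ by $htz_i$. A signed average over $t$ cancels the low-order nonlinear terms. Parseval's identity bounds the remaining terms together, with no factor of $d$. This allows a shift $h$ that is independent of the dimension.

For $m\ge1$ and $r=1,\dots,2m$, define
$$\theta_r=\frac{(2r-1)\pi}{2m},\qquad t^{(m)}_r=\sin\theta_r,\qquad w^{(m)}_r=\frac{(-1)^{r+1}}{4m\sin^2(\theta_r/2)}.$$
Fix an integer $L\ge2$, and let $K$ be the least power of two with $K\ge d^{3/2}2^L$. For $j=2,\dots,L$, put
$$h_j=2^{-j},\qquad m_j=\lceil L/(j-1)\rceil .$$
Divide each of the intervals $[h_j,2h_j]$ and $[1-2h_j,1-h_j]$ into $K$ equal cells, and let $\mathcal P_j$ be the set of the $2K$ midpoints. The relevance function is
$$H(z)=\frac1K\sum_{j=2}^L\sum_{p\in\mathcal P_j}\sum_{r=1}^{2m_j}w_r^{(m_j)}\,F\big(p\mathbf 1+h_j\,t_r^{(m_j)}z\big).\tag{4}$$
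All arguments of $F$ lie in $[0,1]^d$, and $H$ is multilinear.

**Algorithm 1.** The parameters are $L$, a power of two $N$, and an odd number $R$.

1. Prepare $d$ registers, each in the uniform superposition over the grid $z_i=(2k+1-N)/N$, $k=0,\dots,N-1$.
2. Apply the phase $e^{\mathrm i\tau H(z)}$ with $\tau=\pi N/16$.
3. Apply the inverse Fourier transform to each register and measure it. From the outcome $\ell_i\in\{-N/2,\dots,N/2-1\}$, record $G_i=16\ell_i/N$.
4. Repeat $R$ times and return the coordinatewise median $E$.

**Theorem 1 (Cost of a full explanation).** *Let $0<\varepsilon\le1/16$ and $\Lambda=\ln(1/\varepsilon)\ln\ln(1/\varepsilon)$. For every $d$ and every game, Algorithm 1 with suitable parameters achieves any one of the following:*

*(a) $\max_i\mathbb E(E_i-\phi_i)^2\le\varepsilon^2$, with $O(\Lambda/\varepsilon)$ queries;*

*(b) $\mathbb E\|E-\phi\|_2^2\le\varepsilon^2$, with $O(\sqrt d\,\Lambda/\varepsilon)$ queries;*

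*(c) $\|E-\phi\|_\infty\le\varepsilon$ with probability at least $9/10$, with $O(\Lambda\log(1/\varepsilon)/\varepsilon)$ queries.*

*If $U$ acts on $n_U$ qubits, the algorithm uses $O(n_U)+d\,\mathrm{polylog}(d/\varepsilon)$ further gates per query. It needs $d\,\mathrm{polylog}(d/\varepsilon)$ further qubits and classical bits.*

A circuit that reads every feature already has at least $d$ gates. In case (a), the total gate count therefore exceeds that of amplitude estimation for one prediction by only a polylogarithmic factor. In case (b), the $\widetilde O(\sqrt d/\varepsilon)$ queries improve quadratically, in both parameters, on the $O(d/\varepsilon^2)$ shots used by sampling.

The reported scores can also be made exactly conservative. Given an estimate $\hat\Delta$ of $v([d])-v(\emptyset)$ with error $\varepsilon$, add $(\hat\Delta-\sum_lE_l)/d$ to every score. They then sum to $\hat\Delta$, and by the triangle inequality each error bound grows by at most a factor of three.

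## IV. Limits on explaining quantum models

Our lower bounds already hold for circuits that encode each feature once, as in Ref. [3]. We take
$$W(x)=V\Big(\bigotimes_{i=1}^dR_X(x_i)\otimes\mathbb I\Big),$$
with one additional output qubit, and treat the trained block $V$ as a black box. An algorithm may apply $V$ or $V^\dagger$, possibly controlled, to any state. One such call implements one query to $U$, so the bounds apply to $U$ as well. The proofs are in Appendices C and D.

**Theorem 2 (Near-optimality).** *Let $d\ge2$ and $0<\varepsilon\le2^{-10}$. Any algorithm that meets guarantee (a) or (c) of Theorem 1 for all such circuits needs $\Omega(\varepsilon^{-1}\log\min\{d,1/\varepsilon\})$ queries. Any algorithm that meets guarantee (b) needs $\Omega(\sqrt d\,\varepsilon^{-1}\log\min\{d,1/\varepsilon\})$ queries.*

For $\varepsilon\ge d^{-O(1)}$, parts (a) and (b) of Theorem 1 are thus optimal up to a factor $O(\log\log(1/\varepsilon))$. In particular, the logarithmic overhead of an explanation over a prediction is necessary.

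**Theorem 3 (Cost of other explanations).** *Let $d\ge3$ and $0<\varepsilon\le1/16$. In the worst case over circuits, inputs and baselines, estimating every score to root-mean-square error $\varepsilon$ takes*

*(a) $\Omega(d/\varepsilon)$ queries for Taylor-$\infty$, even at an exact root point;*

*(b) $\Omega(\min\{\sqrt d/\varepsilon,1/\varepsilon^2\})$ queries for the gradient and for Taylor-1;*

*(c) $\Omega((2/\sqrt3)^d/\varepsilon)$ queries for QLRP with the root points of Algorithm 1 of Ref. [3].*

Classically, gradient methods are cheap and Shapley values are expensive. With coherent access to a quantum model the order is reversed. Part (c) also shows that the scalability problem of QLRP goes beyond storing $\rho(x)$. Its scores can be exponentially large although $|f|\le1$, whereas $\|\phi\|_2\le\pi$ always holds.

## V. Summary and outlook

We have shown that an exactly conservative explanation of any PQC costs little more than its prediction. The method needs no root points, allows data re-uploading, and uses classical memory nearly linear in the number of features. We have also shown that neither Taylor-$\infty$ nor QLRP admits such an implementation with black-box access.

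The algorithm runs many queries coherently and uses the inverse circuit, so it is meant for fault-tolerant devices. Its errors are additive, so it does not resolve the exponentially small scores that arise on barren plateaus. The lower bounds leave room for methods that exploit the gates of a particular circuit. All results here are analytical.

Three gaps remain between our bounds: the factor $\log\log(1/\varepsilon)$, the additional logarithm in Theorem 1(c), and the logarithmic factors for super-polynomially small $\varepsilon$. It would also be useful to find the cost of attributing a prediction to pairs of features.

## Appendix A: Derivation of the relevance function

For $A\subseteq[d]$, write $\partial_A=\prod_{i\in A}\partial_i$ and $z_A=\prod_{i\in A}z_i$. Multilinearity gives the finite expansion
$$F(p\mathbf 1+y)=\sum_A\partial_AF(p\mathbf 1)\,y_A.\tag{A1}$$
Throughout this appendix, $z$ has independent, mean-zero coordinates in $[-1,1]$.

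**Lemma 4 (Parseval bound).** *For $0<p<1$ and $s=p(1-p)$,*
$$\sum_As^{|A|}\big(\partial_AF(p\mathbf 1)\big)^2\le1.$$
*Consequently $\|\nabla F(p\mathbf 1)\|_2\le s^{-1/2}$ and $\|\phi\|_2\le\pi$.*

*Proof.* Let $S$ contain each feature independently with probability $p$, and put $y_i=1_{i\in S}-p$ in Eq. (A1). The left side becomes $v(S)$. The products $y_A$ are orthogonal, with $\mathbb Ey_A^2=s^{|A|}$. The sum in the statement therefore equals $\mathbb Ev(S)^2\le1$.

Keeping only the terms with $|A|=1$ bounds the gradient. The last claim follows from Eq. (1) and $\int_0^1(p(1-p))^{-1/2}\mathrm dp=\pi$. ∎

**Lemma 5 (Linearization at one point).** *Let $0<h\le\min\{p,1-p\}$, and suppose that $\kappa=h^2/s\le1/2$. Define*
$$J(z)=\sum_{r=1}^{2m}w_r^{(m)}F(p\mathbf 1+ht^{(m)}_rz).$$
*Then $\sum_r|w_r^{(m)}|=m$, and*
$$\mathbb E\|\nabla J(z)-h\nabla F(p\mathbf 1)\|_2^2\le(m+1)^3\kappa^{m+1}.$$

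*Proof.* We drop the superscript $(m)$. Riesz's formula [20] states that $P'(0)=\sum_rw_rP(\theta_r)$ for every trigonometric polynomial $P$ of degree at most $m$. Taking $P(\theta)=\sin m\theta$ gives $\sum_r|w_r|=m$.

Let $\mu_k=\sum_rw_rt_r^k$. Taking $P(\theta)=\sin^k\theta$ gives $\mu_1=1$, and $\mu_k=0$ for all other $k\le m$. Moreover, $|\mu_k|\le m$ for every $k$. By Eq. (A1),
$$\partial_iJ(z)-h\,\partial_iF(p\mathbf 1)=\sum_{A\ni i,\ |A|>m}\mu_{|A|}\,h^{|A|}\,\partial_AF(p\mathbf 1)\,z_{A\setminus\{i\}}.$$
For fixed $i$, these monomials in $z$ are orthogonal and have second moment at most one. Squaring, averaging and summing over $i$ gives the upper bound
$$m^2\sum_{|A|>m}|A|\,\kappa^{|A|}\,s^{|A|}\big(\partial_AF(p\mathbf 1)\big)^2.$$
Since $\kappa\le1/2$, the sequence $k\kappa^k$ is non-increasing for $k\ge1$. By Lemma 4, the bound is at most $m^2(m+1)\kappa^{m+1}$. ∎

**Proposition 6 (Relevance function).** *The absolute values of the coefficients in Eq. (4) sum to $\lambda\le2L(2+\ln L)$, and*
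$$\big(\mathbb E\|\nabla H(z)-\phi\|_2^2\big)^{1/2}\le\big(2L(L+1)^{3/2}+8\big)2^{-L/2}.$$
*Hence, for $0<\beta\le1/16$, error $\beta$ is reached with $L=O(\log(1/\beta))$ and $\lambda=O(\log(1/\beta)\log\log(1/\beta))$.*

*Proof.* By Lemma 5,
$$\lambda=2\sum_{j=2}^Lm_j\le2\sum_{l=1}^{L-1}(L/l+1)\le2L(2+\ln L).$$
The error has three sources, which we bound in turn.

*Nonlinear terms.* For $p\in\mathcal P_j$ we have $s\ge h_j/2$, so $\kappa\le2^{1-j}\le1/2$ and $\kappa^{m_j+1}\le2^{-L}$. Also $m_j\le L$. Lemma 5 and Minkowski's inequality show that $\nabla H$ is within $2L(L+1)^{3/2}2^{-L/2}$, in root mean square, of
$$\phi'=\sum_{j=2}^L\sum_{p\in\mathcal P_j}\frac{h_j}{K}\nabla F(p\mathbf 1).$$

*Quadrature.* The vector $\phi'$ is a Riemann sum for the integral in Eq. (1), restricted to $[2^{-L},1-2^{-L}]$. Its cells have width at most $1/(4K)$, and each coordinate of the integrand is $4d$-Lipschitz in $p$. The Euclidean error is therefore at most $d^{3/2}/K\le2^{-L}$.

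*Endpoints.* By Lemma 4, the two omitted intervals contribute a vector of norm at most
$$2\int_0^{2^{-L}}\frac{\mathrm dp}{\sqrt{p(1-p)}}=4\arcsin2^{-L/2}\le2\pi\,2^{-L/2}.$$
Adding the three contributions proves the claim. ∎

## Appendix B: Analysis of Algorithm 1

We use the conversion of probabilities into phases from Ref. [16], in the form stated in Ref. [13]. Suppose that a unitary $\mathcal A$ maps $|z\rangle|0\rangle$ to $|z\rangle|\psi_z\rangle$, where a designated qubit of $|\psi_z\rangle$ reads $1$ with probability $P_z$. Then the map
$$|z\rangle|0\rangle\mapsto e^{\mathrm itP_z}|z\rangle|0\rangle$$
can be implemented to error $\eta$ with $O(t+\log(1/\eta))$ uses of $\mathcal A$ and $\mathcal A^\dagger$. Each use comes with a number of gates linear in the size of the workspace.

**Lemma 7 (Imprinting the phase).** *Step 2 can be implemented to error $\eta$, up to a global phase, with $O(\lambda N+\log(1/\eta))$ queries. It uses $O(n_U)+d\,\mathrm{polylog}(dN2^L/\eta)$ further gates per query.*

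*Proof.* We construct $\mathcal A$ in four steps:

1. Prepare an index register with amplitude $(|w_r^{(m_j)}|/(K\lambda))^{1/2}$ on $|j,p,r\rangle$.
2. For each $i$, prepare the $i$th control qubit of $U$ in the state $\sqrt{1-q_i}|0\rangle+\sqrt{q_i}|1\rangle$, where $q_i=p+h_jt_r^{(m_j)}z_i$.
3. Apply $U$.
4. Flip the output qubit if $w_r^{(m_j)}>0$.

Given the index, the output reads $1$ with probability $(1+\operatorname{sgn}(w_r^{(m_j)})F(q))/2$. Hence $P_z=(1+H(z)/\lambda)/2$, and $t=2\lambda\tau$ gives the desired phase.

The index state is a superposition of $O(L\log L)$ pairs $(j,r)$ with a uniform superposition over $2K$ labels for $p$. The $d$ rotation angles are computed by reversible arithmetic. Using $O(\log(d\lambda N/\eta))$ bits per angle changes $P_z$ by at most $\eta/(2t)$, and hence the phase by at most $\eta/2$. We perform the conversion to error $\eta/2$. ∎

We now assume that Step 2 is exact, and account for $\eta$ afterwards. The vector $z$ is uniform on the grid, so Proposition 6 applies.

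**Lemma 8 (One run).** *Fix $i$, and put $\xi=\partial_iH(z)$. The outcome $G_i$ can be coupled with $\xi$ and a random variable $\nu\ge0$ such that*
$$|G_i-\phi_i|\le2|\xi-\phi_i|+\frac{32\nu}{N},\qquad \Pr[\nu\ge u]\le\frac1u\quad(u>0).$$
*Moreover, $\Pr[G_i\ne0]\le\tau^2\,\mathbb E\xi^2$.*

*Proof.* Measuring the other registers in the computational basis does not change the distribution of $G_i$. After that measurement $\xi$ is fixed, because $H$ is affine in $z_i$. Up to a global phase, register $i$ is in the state
$$N^{-1/2}\sum_ke^{2\pi\mathrm ik\xi/16}|k\rangle.$$

Let $\nu$ be the distance modulo $N$ between $\ell_i$ and $N\xi/16$. An outcome at distance $\nu>0$ has probability
$$\frac{\sin^2(\pi\nu)}{N^2\sin^2(\pi\nu/N)}\le\frac1{4\nu^2}.$$
Summing over both sides gives, for $u\ge1$,
$$\Pr[\nu\ge u]\le\frac12\sum_{l\ge0}\frac1{(u+l)^2}\le\frac1u.$$
For $u<1$ the bound is trivial.

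The distance modulo $16$ between $G_i$ and $\phi_i$ is at most $|\xi-\phi_i|+16\nu/N$. Since $|G_i-\phi_i|\le10$, the ordinary distance is at most twice the distance modulo $16$. This gives the first inequality.

Finally, let $z_i$ and $z_i'$ be independent and uniform on the grid. For fixed $\xi$,
$$\Pr[G_i\ne0\mid\xi]=1-|\mathbb Ee^{\mathrm i\tau\xi z_i}|^2=\mathbb E\big[1-\cos(\tau\xi(z_i-z_i'))\big]\le\tau^2\xi^2.$$
Averaging over $\xi$ completes the proof. ∎

*Proof of Theorem 1.* Apply Proposition 6 with $\beta=\varepsilon/20$, so that $\lambda=O(\Lambda)$. Put $\beta_i^2=\mathbb E(\partial_iH-\phi_i)^2$, so that $\sum_i\beta_i^2\le\beta^2$. The argument uses only the marginal distribution of each $G_i$.

*Parts (a) and (b).* Take $R=5$ and fix $i$. Let $\bar\nu$ be the median of the five independent copies of $\nu$. Then $\Pr[\bar\nu\ge u]\le\binom53u^{-3}$, so
$$\mathbb E\bar\nu^2\le\int_0^\infty2u\min\{1,10u^{-3}\}\,\mathrm du=3\cdot10^{2/3}<16.$$
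At least three runs have $\nu\le\bar\nu$, and the median of five numbers lies within the range of any three of them. Therefore
$$|E_i-\phi_i|\le2\max_{\text{runs}}|\xi-\phi_i|+32\bar\nu/N.$$
The maximum has second moment at most $5\beta_i^2$, which gives
$$\big(\mathbb E(E_i-\phi_i)^2\big)^{1/2}\le5\beta_i+128/N.\tag{B1}$$

For (a), let $N$ be the least power of two with $N\ge512/\varepsilon$. Then the right side of Eq. (B1) is at most $\varepsilon/2$. The imperfect phase changes the output distribution by at most $5\eta$ in total variation, and each squared error is at most $100$. Thus $\eta=\varepsilon^2/1000$ suffices.

For (b), let $N$ be the least power of two with $N\ge512\sqrt d/\varepsilon$. Equation (B1) gives
$$\big(\mathbb E\|E-\phi\|_2^2\big)^{1/2}\le5\beta+128\sqrt d/N\le\varepsilon/2,$$
and $\eta=\varepsilon^2/(1000d)$ suffices. In both cases Lemma 7 gives $O(\lambda N)$ queries.

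*Part (c).* Choose $N$ as in (a), and let $e_i=\Pr[|G_i-\phi_i|>\varepsilon]$. This event requires $|\xi-\phi_i|>\varepsilon/4$ or $\nu>8$. Hence
$$e_i\le16\beta^2/\varepsilon^2+1/8<1/6.$$

To avoid a factor $\log d$, we show that $\sum_ie_i$ is bounded independently of $d$. Put $b_i=\tau^2\,\mathbb E(\partial_iH)^2$. Lemma 4 gives
$$\sum_ib_i\le\tau^2(\pi+\beta)^2\le N^2.$$
If $b_i\le1/6$, then $|\phi_i|\le1/\tau+\beta\le\varepsilon$. In that case the outcome $G_i=0$ is accurate, so $e_i\le b_i$ by Lemma 8. If $b_i>1/6$, then $e_i\le b_i$ as well. Thus $\sum_ie_i\le N^2$.

The median fails at coordinate $i$ only if at least half of the runs fail there, which has probability at most $2^Re_i^{R/2}$. For $R\ge3$, the total failure probability is at most
$$\sum_i(4e_i)^{R/2}\le4N^2(2/3)^{R/2-1}.$$
This is below $1/20$ for some $R=O(\log N)$. Taking $\eta=1/(20R)$ gives success probability at least $9/10$ with $O(R\lambda N)$ queries.

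The gate counts follow from Lemma 7. The memory consists of the $d$ registers, the workspace of $\mathcal A$, and the $Rd$ recorded outcomes. ∎

## Appendix C: Lower bound for Shapley values

Let $c_1,\dots,c_n$ be real functions on the subsets of $[d]$. For $a\in\{\pm1\}^n$, define
$$\gamma_a(S)=\sum_{j=1}^na_jc_j(S),\qquad V_a=\sum_S|S\rangle\!\langle S|\otimes R_Y\big(\tfrac\pi2-\gamma_a(S)\big),$$
where $R_Y(\theta)=e^{-\mathrm i\theta Y/2}$. With $\tilde x=0$ and $x=\pi\mathbf 1$, the resulting game is $v(S)=\sin\gamma_a(S)$. At a general input, the model is
$$f(x)=F\big(\sin^2(x_1/2),\dots,\sin^2(x_d/2)\big).\tag{C1}$$

**Lemma 9 (Adversary bound).** *Suppose that $\sum_j|c_j(S)|\le\sigma$ for every $S$. Suppose also that an algorithm outputs a string $\hat a$ with $\Pr[\hat a_j=a_j]\ge2/3$, on average over uniform $a$ and $j$. Then it makes at least $n/(18\sigma)$ queries to $V_a$.*

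*Proof.* Defer all measurements, and let $\psi_a^t$ be the state after $t$ queries. Write $a^j$ for $a$ with its $j$th sign flipped, and set
$$\Phi_t=\mathbb E_{a,j}\operatorname{Re}\langle\psi_a^t|\psi_{a^j}^t\rangle,\qquad\Phi_0=1.$$
Let $\Pi_S$ project onto the block labeled $S$. On that block, $V_a^\dagger V_{a^j}$ is within $|c_j(S)|$ of the identity in operator norm. The same holds for inverse and controlled queries. For the states $\psi_a$ just before a query, the change in $\Phi$ is therefore at most
$$\mathbb E_{a,j}\sum_S|c_j(S)|\,\|\Pi_S\psi_a\|\,\|\Pi_S\psi_{a^j}\|\le\mathbb E_{a,j}\sum_S|c_j(S)|\,\|\Pi_S\psi_a\|^2\le\frac\sigma n.$$
The first inequality uses $uu'\le(u^2+u'^2)/2$ and the fact that $a^j$ is also uniform.

Let $\Theta_{a,j}$ be the trace distance between the final states for $a$ and $a^j$. Success probability $2/3$ implies $\mathbb E\Theta_{a,j}\ge1/3$. By concavity, the final value of $\Phi$ is at most
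$$\mathbb E\sqrt{1-\Theta_{a,j}^2}\le\sqrt{8/9}<17/18.$$
So $\Phi$ falls by more than $1/18$, in steps of at most $\sigma/n$. ∎

The next family spreads each hidden sign over many coalition sizes. All these sizes contribute to the Shapley values, but a query gains little from any one of them.

**Proposition 10 (Hard games).** *Let $D$ be even with $2\le D\le d$, and let $g>0$ satisfy $Dg^2\le1/64$. There is a family $V_a$ with $n=D/2$ such that*
$$a_j(\phi_{2j-1}-\phi_{2j})\ge g\qquad\text{for all }a\text{ and }j,$$
*and guessing $a$ in the sense of Lemma 9 takes at least*
$$\frac1{72g}\ln\min\Big\{D,\frac1{32Dg^2}\Big\}$$
*queries.*

*Proof.* Our games depend only on the first $D$ features. The other features do not affect their Shapley values, so we take $S\subseteq[D]$. Put
$$k_0=\lceil16D^2g^2\rceil,\qquad\omega=\ln(D/k_0),\qquad\sigma=2Dg/\omega.$$
Either $k_0=1$ or $k_0\le32D^2g^2$. Hence $D/k_0\ge\min\{D,1/(32Dg^2)\}\ge2$. It follows that $\omega>1/2$ and $\sigma^2\le k_0$.

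Let $\alpha_k=\sigma/k$ for $k_0\le k\le D-1$, and $\alpha_k=0$ otherwise. Define
$$y_j(S)=1_{2j-1\in S}-1_{2j\in S},\qquad c_j(S)=\alpha_{|S|}\,y_j(S).$$
Since $\sum_j|y_j(S)|\le|S|$, we have $\sum_j|c_j(S)|\le\sigma$. Lemma 9 gives the query bound $D/(36\sigma)=\omega/(72g)$.

It remains to bound the Shapley values. The standard formula for their differences [23] is
$$\phi_{2j-1}-\phi_{2j}=\frac1{D-1}\sum_{k=1}^{D-1}\mathbb E_S\big[v(S\cup\{2j-1\})-v(S\cup\{2j\})\big],$$
where $S$ is a uniform $(k-1)$-element subset of $[D]\setminus\{2j-1,2j\}$. With $X=\sum_{l\ne j}a_ly_l(S)$, the expression in brackets equals
$$2a_j\sin(\alpha_k)\cos(\alpha_kX).$$
The distribution of $S$ is invariant under exchanging the two members of any pair, so distinct $y_l$ are orthogonal. Thus $\mathbb EX^2\le k$.

Since $\alpha_k^2k\le1$, we obtain $\mathbb E\cos(\alpha_kX)\ge1/2$ and $\sin\alpha_k\ge\alpha_k/2$. Therefore
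$$a_j(\phi_{2j-1}-\phi_{2j})\ge\frac{\sigma}{2D}\sum_{k=k_0}^{D-1}\frac1k\ge\frac{\sigma\omega}{2D}=g.\qquad∎$$

*Proof of Theorem 2.* Given an estimate $E$, guess $\hat a_j=\operatorname{sgn}(E_{2j-1}-E_{2j})$. A wrong guess implies
$$(E_{2j-1}-\phi_{2j-1})^2+(E_{2j}-\phi_{2j})^2\ge g^2/2.$$

For guarantees (a) and (c), take $g=4\varepsilon$, and let $D$ be the largest even integer not exceeding $\min\{d,1/\varepsilon\}$. Then $Dg^2\le16\varepsilon\le1/64$. A guess is wrong with probability at most $1/4$ under (a), by Markov's inequality, and at most $1/10$ under (c). Proposition 10 gives at least
$$\frac1{288\varepsilon}\ln\min\Big\{D,\frac1{512\varepsilon}\Big\}$$
queries.

For guarantee (b), take $D=2\lfloor d/2\rfloor$ and $g=4\varepsilon/\sqrt D$. The probability of a wrong guess, averaged over $j$, is at most $4\varepsilon^2/(Dg^2)=1/4$. Proposition 10 gives at least
$$\frac{\sqrt D}{288\varepsilon}\ln\min\Big\{D,\frac1{512\varepsilon^2}\Big\}$$
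queries.

In both cases the argument of the logarithm is at least $2$ and at least $\min\{d,1/\varepsilon\}/512$. The logarithm is therefore $\Omega(\log\min\{d,1/\varepsilon\})$. ∎

## Appendix D: Lower bounds for Taylor explanations and QLRP

*Proof of Theorem 3.* In each part, we arrange that some score has sign $a_j$ and magnitude at least $2\varepsilon$. An estimate with root-mean-square error $\varepsilon$ then has the wrong sign with probability at most $1/4$, so Lemma 9 applies. We choose an angle $\alpha\in(0,\pi/2]$ and use $\alpha\le\frac\pi2\sin\alpha$.

*(a) Taylor-$\infty$.* Take $n=d$ and $c_j(S)=\alpha\,1_{S=\{j\}}$, with $\sin\alpha=2\varepsilon$. Then $\sigma=\alpha$, and $\tilde x=0$ is an exact root point. At $x=\pi\mathbf 1$, Eq. (3) gives $T_j=2\varepsilon a_j$. Lemma 9 gives at least $d/(18\pi\varepsilon)$ queries.

*(b) Gradient and Taylor-1.* Let $D=\min\{d,\lfloor1/(256\varepsilon^2)\rfloor\}$. Take $n=D$ and $c_j(S)=\alpha\,1_{S\cap[D]=\{j\}}$, with $\sin\alpha=16\varepsilon\sqrt D$. Again $\sigma=\alpha$, and
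$$F(q)=\sin\alpha\sum_{j\le D}a_jq_j\prod_{l\le D,\ l\ne j}(1-q_l).$$
Put $p=1/(2D)$, and choose $\tilde x$ with $\sin^2(\tilde x_i/2)=p$ and $\tilde x_i\in(0,\pi)$ for all $i$. By Eq. (C1), for $j\le D$,
$$\partial_jf(\tilde x)=\sqrt{p(1-p)}\,(1-p)^{D-2}\Big(a_j-p\sum_{l\le D}a_l\Big)\sin\alpha.$$
We have $\sqrt{p(1-p)}\ge1/(2\sqrt D)$, $(1-p)^{D-2}\ge1/2$ and $|p\sum_la_l|\le1/2$. Hence
$$a_j\,\partial_jf(\tilde x)\ge\frac{\sin\alpha}{8\sqrt D}=2\varepsilon.$$
Lemma 9 gives at least $\sqrt D/(144\pi\varepsilon)$ queries. For $x=\tilde x+\mathbf 1$, these derivatives are the Taylor-1 scores.

*(c) QLRP.* Each root point produced by Algorithm 1 of Ref. [3] differs from $x$ in one coordinate. The algorithm visits the hyperplanes $x_m\in\{0,\pm\pi\}$ in order of distance from $x$. At $x_m=\pm\pi$, it assigns a root to each remaining entry $\rho_{kl}$ whose $m$th bits are $(k_m,l_m)=(0,0)$. At $x_m=0$, it does so for the other three bit patterns. By Eq. (3), the whole relevance $\rho_{kl}\mathcal M_{lk}$ of such an entry goes to feature $m$.

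Choose $\pi>x_1>\dots>x_d>\pi/2$. The hyperplanes $x_1=\pi,\dots,x_d=\pi$ come first, in this order. The hyperplane $x_d=0$ comes next and takes all remaining entries.

Let $\rho_m$ be the encoded state of qubit $m$, and put
$$C_m=\cos^2(x_m/2)\,|0\rangle\!\langle0|,\qquad B_m=\rho_m-C_m.$$
The QLRP score of feature $d-1$ is then
$$\operatorname{tr}\big[\mathcal M\,(B_1\otimes\cdots\otimes B_{d-2}\otimes C_{d-1}\otimes\rho_d)\big].$$
With $u_m=\sin^2(x_m/2)$, the eigenvalues of $B_m$ are $\frac12\big(u_m\pm\sqrt{u_m(4-3u_m)}\big)$. Its trace norm is therefore $\sqrt{u_m(4-3u_m)}$, which equals $2/\sqrt3$ at $u_m=2/3$.

Take the product observable
$$\mathcal M_*=\operatorname{sgn}(B_1)\otimes\cdots\otimes\operatorname{sgn}(B_{d-2})\otimes\mathbb I\otimes\mathbb I,$$
and choose all $u_m$ sufficiently close to $2/3$. The score for $\mathcal M_*$ is
$$\Gamma=(1-u_{d-1})\prod_{m\le d-2}\|B_m\|_1\ge\frac14\Big(\frac2{\sqrt3}\Big)^{d-2}.$$

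Finally, let $U_*$ be a product unitary such that $U_*\mathcal M_*U_*^\dagger$ is diagonal, with entries $\chi(S)=\pm1$. Take $n=1$ and $c_1(S)=\alpha\chi(S)$, with $\sin\alpha=2\varepsilon/\Gamma$. The trained block $V_a(U_*\otimes\mathbb I)$ realizes the observable $a_1\sin(\alpha)\mathcal M_*$ on the data qubits. The score of feature $d-1$ is thus $2\varepsilon a_1$. Since $U_*$ is known, Lemma 9 applies with $\sigma=\alpha$ and gives at least $\Gamma/(18\pi\varepsilon)$ queries. ∎
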